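\documentclass[12pt]{amsart}
\title[Compactifying covering spaces equivariantly]
{Compactifying covering spaces of compact 3-manifolds equivariantly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\ensuremath{\mathbf{R}}}
\newcommand{\PP}{\ensuremath{\mathbf{P}^2}}
\newcommand{\bd}{\partial}
\newcommand{\Mt}{\ensuremath{\widetilde{M}}}
\newcommand{\Xb}{\ensuremath{\overline{X}}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\dhat}{\widehat{d}}
\newcommand{\SL}{\widetilde{SL}_2}

\begin{document}

\begin{abstract}
It is shown that an almost compact covering space of a compact 3-manifold
has a manifold compactification to which all covering translations extend,
unless the base is a Nil manifold and the covering corresponds to a
non-trivial subgroup of the group of the fiber. In that case there is no such
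compactification. The universal covering space of a compact aspherical
3-manifold is compactified to a 3-ball to which the lifts of all
homeomorphisms between finite covers extend. For a closed aspherical
3-manifold all quasi-isometries can be made to extend if and only if the
manifold is neither Euclidean nor Nil.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{manifold compactification} of a 3-manifold $V$ is a compact
3-manifold $W$ containing $V$ as the complement of a closed subset of $\bd W$.
If there is one, $V$ is \textit{almost compact}. Let $M$ be a compact,
connected 3-manifold, and let $p:\Mt\to M$ be the covering corresponding to a
subgroup $H$ of $\pi_1(M)$. Suppose that $M$ is \PP-irreducible, that $H$ is
non-trivial and finitely generated, and that the group $N(H)/H$ of covering
translations is infinite. Myers \cite{My} proved that, apart from a case which
geometrization has since excluded, \Mt\ then has a compactification
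$F\times[0,1]$. He obtained it by unwrapping a surface bundle along a single
covering translation of infinite order.

The existence of a compactification is now settled. Simon's conjecture
\cite{Si}, that \Mt\ is almost compact whenever $M$ is \PP-irreducible and $H$
is finitely generated, follows from Simon's own work, geometrization, and the
tameness theorem of Agol \cite{Ag} and Calegari and Gabai \cite{CG}. The
deduction is due to Long and Reid; see \cite[Section 9]{Ca} and \cite{Gi}.
This result does not control the covering translations at infinity. Call a
manifold compactification of \Mt\ \textit{equivariant} if every covering
translation extends to a homeomorphism of it. Call $p$ \textit{exceptional} if
$M$ is a closed Nil manifold and $H$ is a non-trivial subgroup of the cyclic
group generated by a regular fiber.

\begin{thm} Let $M$ be a compact, connected 3-manifold, and let
$p:\Mt\to M$ be the covering corresponding to $H\leq\pi_1(M)$. Suppose that $M$
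is \PP-irreducible and $H$ is finitely generated, or more generally that \Mt\
is almost compact. Then \Mt\ has an equivariant manifold compactification if
and only if $p$ is not exceptional.

If $p$ is not exceptional, $M$ is \PP-irreducible, and the group of covering
translations is infinite, then this compactification can be taken to be
$F\times[0,1]$ for a compact surface $F$.
\end{thm}

The hardest case is that of the trivial subgroup, and there we prove much more.
Give the universal covering space $X$ a metric lifted from $M$. Given a
compactification $\Xb=X\cup Z$, say that a map $g:X\to X$ \textit{extends} if
for each $\zeta\in Z$ there is a point $\bar g(\zeta)\in Z$ such that
$x_n\to\zeta$ implies $g(x_n)\to\bar g(\zeta)$. A diagonal argument shows that
$\bar g$ is then continuous. If a homeomorphism and its inverse both extend,
then they give a homeomorphism of \Xb.

\begin{thm} Let $M$ be a compact, connected, \PP-irreducible 3-manifold with
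infinite fundamental group. Its universal covering space $X$ has a manifold
compactification $\Xb=X\cup Z$ which is a 3-ball and has the following
properties.
\begin{enumerate}
\item If $x_n\to\zeta\in Z$ and $d(x_n,x_n')$ is bounded, then $x'_n\to\zeta$.
\item Every homeomorphism of $X$ which covers a homeomorphism between two
finite sheeted covering spaces of $M$ extends. In particular the covering
translations extend.
\item If $M$ is closed and is neither a Euclidean nor a Nil manifold, then every
quasi-isometry of $X$ extends.
\end{enumerate}
\end{thm}

Section 2 deduces Theorem 1 from Theorem 2. Section 3 proves Theorem 2 for
virtually solvable groups. For the other groups \Xb\ is constructed in section
4, and its properties are established in section 5. Section 6 shows that the two
exclusions in (3) are necessary.

Note that (1) and (2) give the condition which Farrell and Hsiang \cite{FH}
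introduced in their work on the Novikov conjecture.

\begin{cor} The action of the fundamental group of a closed aspherical
3-manifold on its universal covering space extends to an action on the closed
3-ball in which the translates of any compact subset of the interior form a null
family. \end{cor}

Such an action is an $E\mathcal{Z}$-structure in the sense of \cite{Be},
\cite{FL}. The visual compactification provides one if $M$ is non-positively
curved, which by Leeb \cite{Le} is true of all closed non-geometric aspherical
3-manifolds except certain graph manifolds. Guilbault, Healy, and Pietsch
\cite{GHP} constructed $\mathcal{Z}$-structures for all closed 3-manifold groups
and left equivariance open for non-geometric graph manifolds. Durham, Minsky,
and Sisto \cite{DMS} have since constructed $E\mathcal{Z}$-structures for
torsion-free colorable hierarchically hyperbolic groups, and Hagen, Russell,
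Sisto, and Spriano \cite{HRSS} showed that non-geometric graph manifold groups
are hierarchically hyperbolic. Together with the arguments of \cite{BM} and
\cite{Be} these results should give another proof of Corollary 1, so we claim no
priority for the mere existence of an $E\mathcal{Z}$-structure.

What is new is the classification in Theorem 1 and the invariance in parts (2)
and (3) of Theorem 2. Visual boundaries do not have this invariance; see Croke
and Kleiner \cite{CK}. Nguyen and Qing \cite{NQ} have studied a quasi-isometry
invariant boundary of a different kind for these groups. Two of our devices are
borrowed. Compactifying a product by a suspension, with slopes distorted so that
twisting becomes invisible, is the method of \cite{GHP}, which goes back to
\cite{Be}. Measuring height in a Seifert piece by a function which is bounded
along the fibers of the neighboring pieces is the idea of \cite{HRSS}. We produce
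such a function in the manner of Barge and Ghys \cite{BG}.

The geometrization theorem, including the Poincar\'e conjecture, is used freely.
General references are \cite{AFW}, \cite{Bo}, and \cite{Sc geom}.

\section{The non-trivial subgroup case}

\begin{lem} Let $W$ be a manifold compactification of $V$, where
$\pi_1(V)=\langle h\rangle$ is infinite cyclic. Let $\alpha$ and $\beta$ be
homeomorphisms of the universal covering space of $V$ which commute with $h$ and
satisfy $[\alpha,\beta]=h^k$, $k\neq0$. Then the homeomorphisms of $V$ which they
induce do not both extend to $W$. In particular an exceptional covering has no
equivariant manifold compactification. \end{lem}

\begin{proof} Choose a continuous $f:\widetilde W\to\R$ with $f\circ h=f+1$. If
both maps extend, then $f\circ\alpha-f$ and $f\circ\beta-f$ descend to continuous
functions on $W$ and so are bounded by some $K$. Since
$[\alpha^n,\beta^n]=h^{kn^2}$, we get $|k|n^2\leq4Kn$ for all $n$, which is absurd.

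For an exceptional covering, $H$ is normal, and a lattice of Nil contained in
$\pi_1(M)$ has two elements whose commutator is a non-trivial element of $H$.
They centralize $H$. \end{proof}

We need three known facts.

(A) If $M$ is compact and \PP-irreducible, then each covering space with finitely
generated fundamental group is almost compact \cite{Ca}, \cite{Gi}. The
non-orientable case follows from the orientable one by Tucker's criterion
\cite{Tu}, as in section 2 of \cite{My}.

In (B) and (C), $Q$ is compact and \PP-irreducible, and $H$ is a non-trivial,
finitely generated normal subgroup of infinite index in $\pi_1(Q)$.

(B) If $H$ is not cyclic, then $Q$ is a bundle over $S^1$ with fiber $F_0$ or a
union of two twisted $I$-bundles meeting along $F_0$, and $H$ has finite index in
$\pi_1(F_0)$ \cite[Theorem 11.1]{He}.

(C) If $H$ is cyclic, then $Q$ is Seifert fibered in the sense of
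\cite{Sc geom}; see \cite{CJ}, \cite{Ga}, \cite{HW}. Thus it is a quotient by a
discrete group of isometries of $\mathbf{E}^3$, a slab in $\mathbf{E}^3$, Nil,
$\SL$, or $S\times\R$. Here $S$ is $\mathbf{H}^2$ or the universal covering space
of a compact hyperbolic orbifold with geodesic boundary.

\begin{lem} Suppose that $M$ is \PP-irreducible, $H$ is non-trivial and finitely
generated, and $p$ is not exceptional. Then \Mt\ has an equivariant manifold
compactification, which is of the form $F\times[0,1]$ if $N(H)/H$ is infinite.
\end{lem}

\begin{proof} We first check that $N=N(H)$ is finitely generated. If $H$ is not
infinite cyclic, this follows from Theorem 3.2 of \cite{Sc normal}. Otherwise let
$H_0$ be the orientation preserving subgroup of $H$. Centralizers in the group of a
compact, orientable, irreducible 3-manifold are finitely generated; see
\cite[VI.1.6]{JS} for the Haken case, the other cases being geometric. Hence
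$N(H_0)$ is finitely generated. By (A) and (C), $N(H_0)/H_0$ is virtually the group
of a compact surface, so it is word hyperbolic or virtually abelian. Its subgroup
$N/H_0$ is the centralizer of an element of order at most two, and so is finitely
generated.

By (A) the covering space corresponding to $N$ has a manifold compactification
$Q$. Let $Q_H\to Q$ be the regular covering corresponding to $H$. Then \Mt\ is the
complement of an invariant closed subset of $\bd Q_H$, and the two groups of
covering translations agree. It therefore suffices to compactify $Q_H$
equivariantly. If $N/H$ is finite, then $Q_H$ is already compact. Assume that it
is infinite.

In case (B), $Q_H=F\times\R$ for a finite cover $F$ of $F_0$. The covering
translations have the form $(x,t)\mapsto(\varphi(x),\pm t+n)$, so they extend to
$F\times[-\infty,\infty]$.

In case (C), suppose first that the geometry is Nil. Then $Q$ is a finite cover of
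$M$, so $M$ is a Nil manifold. A normal cyclic subgroup of a lattice in Nil is
central. Hence $H$ projects to a finite normal subgroup of a plane crystallographic
group, that is, to the trivial group. Thus $p$ is exceptional, contrary to
assumption.

For the other geometries we extend the action of $N$ on $\widetilde Q$ to an action
on $D\times\R$, where $D$ is a closed disk and a generator of $H$ translates the
second coordinate. For $S\times\R$ and $\SL$ the group $H$ acts trivially on the
base, since a non-elementary discrete group of isometries of $\mathbf{H}^2$ has no
non-trivial cyclic normal subgroup. For $S\times\R$ let $D$ be the closure of $S$
in the closed Poincar\'e disk. For $\SL$ use the universal covering space of the
unit tangent bundle of the closed Poincar\'e disk, on which M\"obius
transformations act because they are smooth up to the boundary. In the flat case
$N$ preserves the direction of the axis of a generator of $H$, so it preserves a
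splitting $\widetilde Q=P\times\R$ with $P$ a plane or a strip. Let $D$ be the
visual compactification of $P$.

In each case $(D\times\R)/H$ is an equivariant manifold compactification of $Q_H$.
It is a disk bundle over $S^1$, hence the product of an annulus or a M\"obius band
with an interval. \end{proof}

\begin{lem} Suppose that $M$ is not \PP-irreducible and \Mt\ is almost compact.
Then \Mt\ has an equivariant manifold compactification. \end{lem}

\begin{proof} We may assume that $p$ is infinite sheeted. Let
$\Sigma\subset int\,M$ be a two-sided projective plane or a sphere which bounds no
ball. It carries a non-trivial element of $\pi_2(M)$; see \cite{Ep} for the
projective plane. So $p^{-1}(\Sigma)$ consists of infinitely many two-sided
projective planes and spheres, none of which bounds a ball.

Apply Kneser--Haken finiteness in a manifold compactification of \Mt. Two of these
surfaces bound a product region which contains a third in its interior. The
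universal covering space of this region is $S^2\times I$, in which every sphere not
bounding a ball is parallel to the boundary. Hence the two pieces of \Mt\ cut along
$p^{-1}(\Sigma)$ which adjoin the third surface are covered by $S^2\times I$. They
cover the one or two components of $M$ cut along $\Sigma$. Thus $M$ is closed and
covered by $S^2\times\R$, and so it has that geometry. The group $H$ is finite, and
$(S^2\times[-\infty,\infty])/H$ is as required. \end{proof}

Theorem 1 follows from Lemmas 1--3 and Theorem 2. The rest of the work is the proof
of Theorem 2. Passing to a double cover, we assume from now on that $M$ is
orientable.

\section{The virtually solvable case}

The suspension $\Sigma D$ is $D\times[-\infty,\infty]$ with its two ends collapsed
to points, called the \textit{poles}. If $D$ is a disk, then $\Sigma D$ is a
3-ball. Put
\[ \ell(s)=\mathrm{sign}(s)\log(1+|s|). \]
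We shall often use that $|\ell(s)-\ell(s')|\leq2\log(1+|s-s'|)$, and that
$\ell(f(s)-f(0))=\pm\ell(s)+O(1)$ for a quasi-isometry $f$ of \R, with a sign
depending only on $f$.

\begin{lem} Theorem 2 holds if $\pi_1(M)$ is virtually solvable. \end{lem}

\begin{proof} Here $X$ is $\R^j\times D^{3-j}$ with $1\leq j\leq3$, or Nil, or Sol.
In each case we shall have a model map $\alpha$, and we show that if $x_n\to\zeta$
and $x_n'$ is at bounded distance from $\alpha(x_n)$, then $x'_n$ has a limit which
depends only on $\zeta$ and $\alpha$. Taking $\alpha$ to be the identity gives (1).

In the first case let \Xb\ be the closure of $X$ in the radial compactification of
$\R^3$. A map as in (2) is at bounded distance from a linear map of $\R^j$, and the
assertion is clear.

Let $D$ be the radial compactification of $\R^2$. On Nil use exponential coordinates
$(z,t)\in\R^2\times\R$, and embed Nil in $\Sigma D$ by
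\[ (z,t)\mapsto\Bigl(z,\ \frac{\ell(t)}{1+\log^2(1+|z|)}\Bigr). \]
By Mal'cev's theorem a map as in (2) is at bounded distance from an automorphism
$\alpha$ of Nil. If $(z',t')$ is at bounded distance from $\alpha(z,t)$, then
$z'=Az+O(1)$ and $\ell(t')=\pm\ell(t)+O(1+\log(1+|z|))$ for a fixed invertible matrix
$A$. So the limit $(\xi,\sigma)$ goes to $(A\xi,\pm\sigma)$.

Give Sol the metric $e^{-2t}dx^2+e^{2t}dy^2+dt^2$. Put $z=(\ell(x),\ell(y))$, and
embed Sol in $\Sigma D$ by $(z,\,t/(1+\sqrt{|z|}))$. By Eskin, Fisher, and Whyte
\cite{EFW} every quasi-isometry is at bounded distance from a map $\alpha$ of the form
$(f_1(x),f_2(y),t)$ or $(f_1(y),f_2(x),-t)$, with $f_1$ and $f_2$ bi-Lipschitz. A
bounded perturbation changes $x$ and $y$ by $O(e^{|t|})$. Hence
$z'=Az+O(1+|t|)$ and $t'=\pm t+O(1)$, where $A$ is a signed permutation matrix. If the
limit $(\xi,\sigma)$ is not a pole, then $|t|=O(\sqrt{|z|})$, and the new limit is
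$(A\xi,\pm\sigma)$. If it is a pole, then $|t|\to\infty$ and
$\sqrt{|z'|}=O(1+\sqrt{|z|}+\sqrt{|t|})$, and the new limit is the corresponding pole.
\end{proof}

\section{The general case: constructing the ball}

Assume that $\pi_1(M)$ is not virtually solvable. Cut $M$ along its characteristic
tori, except that a torus which bounds a twisted $I$-bundle over a Klein bottle is
replaced by that Klein bottle. This family of surfaces is unique up to isotopy and
lifts to the corresponding family in every finite cover. Each piece is of one of two
kinds \cite{Bo}, \cite{Mo}.

A \textit{Seifert} piece fibers over a hyperbolic orbifold with geodesic, possibly
empty, boundary. A \textit{hyperbolic} piece, with its boundary tori removed, is
$C/\Gamma$. Here $\Gamma$ is a non-elementary geometrically finite Kleinian group whose
cusps have rank two and correspond to those tori, and $C$ is the closed 1-neighborhood
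of the convex hull of its limit set. Where two Seifert pieces meet, their fibers are
not isotopic, and we take the gluing map to be linear.

The lifts of the pieces to $X$ are the \textit{blocks} $X_v$, and each has its own path
metric. The lifts of the cutting surfaces and of the tori in $\bd M$ are the
\textit{walls} $P_e$. A wall is \textit{special} if it has Seifert blocks on both
sides. The blocks are the vertices of the dual tree $T$. Fix a root of $T$, so that
every other vertex has a parent and a parent wall. There are finitely many orbits of
blocks and walls. All constants implied by $O(\cdot)$, and by the word ``uniform,'' are
independent of the block and the wall.

\subsection*{Coordinates}
Let $v$ be hyperbolic. The closure $\Cb_v$ of its convex set is a compact convex body
in the Klein model, hence a 3-ball. Each wall $P_e$ of $X_v$ corresponds to a parabolic
point $p_e$. In the upper half space model with $p_e=\infty$ we have
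\[ \Cb_v-\{p_e\}=\{(z,h)\,|\,h\geq f(z)\} \]
for a bounded function $f\geq0$ on $\R^2$, which is continuous by convexity. We regard
$P_e$ as the plane $h=\infty$, so that $X_v$ is $C_v$ with these planes added.
Collapsing each wall to its parabolic point maps $X_v$ to $\Cb_v$. The coordinate $z$
defines a retraction $z_e:X_v\to P_e$ which sends every other wall to a point.

Let $v$ be Seifert. There is a principal \R-bundle $y_v:X_v\to S_v$, where $S_v$ is a
convex subset of $\mathbf{H}^2$. Its boundary lines $\lambda_e$ lie under the walls and
are uniformly separated. We call $\lambda_e$ special if $P_e$ is. Choose an invariant
connection whose horizontal lines in each special wall are the fibers of the block on
the other side.

Given a base point $x_v\in X_v$, put $o_v=y_v(x_v)$. Measure the height of a point $x$
above the horizontal lift, starting at $x_v$, of the geodesic from $o_v$ to $y_v(x)$.
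The curvature of the connection is bounded and geodesic triangles have area at most
$\pi$. Hence this height is coarsely Lipschitz and varies by $O(1)$ along each
horizontal line in a special wall. Subtracting a uniformly bounded continuous function
on $S_v$, given by Tietze's theorem, we obtain a fiber coordinate $t_v:X_v\to\R$ such
that:
\begin{itemize}
\item $t_v(x_v)=0$, and $(y_v,t_v):X_v\to S_v\times\R$ is a homeomorphism and a uniform
quasi-isometry;
\item on a special wall between $v$ and $w$, the function $t_v$ is constant along the
fibers of $X_w$.
\end{itemize}
On such a wall $t_v$ is therefore a function of $y_w$, and it is a uniformly
quasi-isometric coordinate on the boundary line of $S_w$.

Base points are chosen inductively, starting with any point of the root block. Let $w$
have parent $v$ and parent wall $P_e$. If $w$ is hyperbolic, $x_w$ is any point of
$P_e$. If $w$ is Seifert and $v$ is hyperbolic, $x_w=z_e(x_v)$. If both are Seifert,
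$x_w$ is the point with $t_v=0$ over the point of $\lambda_e\subset S_v$ nearest to
$o_v$.

\subsection*{Projections and weights}
Let $w$ be Seifert, and let $\Sb_w$ be the closure of $S_w$ in the closed hyperbolic
plane. It is a disk. If $w$ is not the root, let $\lambda$ be the line under its parent
wall. In the Klein model with $\lambda$ a diameter, $\Sb_w$ is the region between
$\overline\lambda$ and the graph of a concave function. So it has coordinates $(s,u)$,
where $s\in\overline\lambda$ is the foot of the perpendicular and $u\in[0,1]$ is the
relative height. We parametrize $\lambda$ by arc length.

The other boundary lines lie in $u=1$. They project to open intervals with disjoint
closures, whose complement is a periodic perfect set. A Cantor function gives a
continuous non-decreasing $\chi:\lambda\to\lambda$ which is constant on each of these
intervals and has $\chi(s)=s+O(1)$. Define
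\[ \pi_w(s,u)=(1-u)s+u\chi(s). \]
This is a retraction of $\Sb_w$ onto $\overline\lambda$. On $S_w$ it is within $O(1)$ of
the nearest point projection, and it sends every other boundary line to a point.

For $y\in S_w$ let $d_w(y)$ be the distance from $o_w$. Let $\dhat_w(y)$ be the infimum
of the lengths of paths from $o_w$ to $y$ when the parts lying in special lines are not
counted. Put
\[ c^0_w=\max\{1,\ \log(1+d_w),\ \log^2(1+\dhat_w)\}. \]
If the parent $v$ of $w$ is Seifert, put $\mu_w=\max\{1,|\ell(t_v\circ\pi_w)|\}$.
Otherwise, and for the root, put $\mu_w=1$. Then $\mu_w\leq c^0_w+O(1)$, and
$\mu_w=c_w^0+O(1)$ on the parent line if that line is special. For a special line
$\lambda_e$ leading to a child $w'$ put
\[ c_e=1+\max\{\mu_w(\lambda_e),\ \min\nolimits_{\lambda_e}c^0_w\}. \]
On this line $\dhat_w$ is constant, and $t_{w'}$ vanishes at the point nearest to $o_w$.
Hence $c_w^0=\max\{c_e,|\ell(t_{w'})|\}+O(1)$ there. By Tietze's theorem there is thus a
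continuous \textit{weight} $c_w=c^0_w+O(1)$ on $S_w$ with
\begin{equation}\label{weight}
\begin{aligned}
c_w&\geq\mu_w &&\text{everywhere},\\
c_w&=\mu_w &&\text{on the parent line, if it is special},\\
c_w&=\max\{c_e,|\ell(t_{w'})|\} &&\text{on each special line $\lambda_e$ to a child $w'$}.
\end{aligned}
\end{equation}
Functions on $S_w$ are also regarded as functions on $X_w$. The \textit{slope} is
$\sigma_w=\ell(t_w)/c_w$.

\subsection*{Compactifying the blocks}
For a Seifert vertex $v$ embed $X_v$ in the ball $B_v=\Sigma\Sb_v$ by $(y_v,\sigma_v)$.
The closure of a wall $P_e$ is the disk $D_e=\Sigma\overline{\lambda}_e$. On a special
wall with parent $v$ and child $w$, use the coordinates $a=\ell(t_v)$ and $b=\ell(t_w)$.
By (\ref{weight}),
\begin{equation}\label{wall}
\sigma_v=\frac{a}{\max\{c_e,|b|\}},\qquad \sigma_w=\frac{b}{\max\{1,|a|\}}.
\end{equation}
So from either side $D_e$ is the radial compactification of the $(a,b)$-plane. The poles
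of $v$ are the ends of the $a$-axis, and those of $w$ are the ends of the $b$-axis. If a
wall meets no Seifert block, let $D_e$ be its radial compactification for an invariant
affine structure.

For a disk $D$, the \textit{lens} $L(D)$ is $D\times[0,1]$ with each segment over $\bd D$
collapsed to a point. We identify $D$ with $D\times\{0\}$. Let $v$ be hyperbolic. For
each of its walls define $L(D_e)\to\Cb_v$ by sending $D_e$ to $p_e$ and the other points
$(z,u)$ to $(z,f(z)+(1-u)/u)$. This map collapses $D_e$ and is a homeomorphism elsewhere.
Let $B_v$ be the fiber product over $\Cb_v$ of all these lenses. Thus $B_v$ is $\Cb_v$
with each $p_e$ replaced by $D_e$, and it contains $X_v$ as an open subset. If there are
no walls, $B_v=\Cb_v$.

For $w$ with parent wall $P_e$ define a retraction $\rho_w:B_w\to D_e$. If $w$ is Seifert,
$\rho_w(y,\sigma)=(\pi_w(y),\sigma)$. If $w$ is hyperbolic, $\rho_w$ is the composite
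$B_w\to L(D_e)\to D_e$, which extends $z_e$. In both cases $\rho_w(X_w)=P_e$.

List the vertices of $T$ so that parents precede children. Let $A_m$ be the union of the
first $m$ spaces $B_v$, glued along the disks $D_e$. The maps $\rho_w$ give retractions
$A_{m+1}\to A_m$. Let \Xb\ be the inverse limit. It contains each $A_m$, and hence $X$.

\begin{lem} \Xb\ is a 3-ball and is a manifold compactification of $X$. \end{lem}

\begin{proof} A \textit{near homeomorphism} is a uniform limit of homeomorphisms. We use
Brown's theorem \cite{Br} in the form given by Ancel \cite{An}: if the bonding maps of an
inverse sequence of compact metric spaces are near homeomorphisms, then so are the
projections from the limit. We also use two consequences of the Schoenflies theorem for
surfaces. Collapsing a disk in the boundary of a compact 3-manifold is a near
homeomorphism. If $A$ is a ball and $D\subset\bd A$ is a disk, then the projection
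$A\cup_DL(D)\to A$ is a near homeomorphism.

Let $v$ be hyperbolic. Replacing the points $p_e$ by disks one at a time exhibits $B_v$ as
an inverse limit of compact 3-manifolds under collapses of boundary disks. So
$B_v\to\Cb_v$ is a near homeomorphism and $B_v$ is a ball. This map sends $\bd B_v$ onto
$\bd\Cb_v$. Hence the unique point over each non-parabolic limit point lies in $\bd B_v$.
So do the walls and their closures. Therefore $B_v-X_v\subset\bd B_v$, an inclusion which
is obvious for Seifert blocks.

Inductively, each $A_m$ is a ball with $A_m-X\subset\bd A_m$, since it is obtained by
gluing two balls along a boundary disk whose interior lies in $X$. We claim that
$A_m\cup_{D_e}B_w\to A_m$ is a near homeomorphism. If $w$ is hyperbolic, the argument just
given shows that $A_m\cup B_w\to A_m\cup L(D_e)$ is one, and we follow it by the
projection. If $w$ is Seifert, the coordinates $(s,u,\sigma)$ identify $B_w$ with
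$L(D_e)$. Our map is then the projection preceded by
$(s,u,\sigma)\mapsto((1-u)s+u\chi(s),u,\sigma)$. Replacing $\chi$ by
$(1-\epsilon)\chi+\epsilon\,id$ approximates the latter by homeomorphisms fixing $D_e$.
This proves the claim, so \Xb\ is a ball.

A relatively compact open subset $U$ of $X$ meets finitely many blocks. For large $m$ it
is open in $A_m$ and is its own preimage in \Xb. So $X$ is open in \Xb\ and has its usual
topology. The retractions $\Xb\to A_m$ converge uniformly to the identity, and $A_m$ can
be pushed by arbitrarily small maps into its interior, which lies in $X$. So the identity
of \Xb\ is a uniform limit of maps which miss $Z=\Xb-X$. An interior point of a ball lies
in the image of every map close enough to the identity. Hence $Z\subset\bd\Xb$.
\end{proof}

Two disks $D_e$ in the same $B_v$ meet only if $v$ is Seifert, and then only in its poles.
Adjacent Seifert vertices have different poles. Consequently
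\begin{equation}\label{far}
B_v\cap B_w=\emptyset\quad\text{if $v$ and $w$ are at distance at least 3 in $T$.}
\end{equation}

\section{The general case: extending maps}

Call $g:X\to X$ \textit{admissible} if there is an automorphism of $T$, also written $g$,
which preserves the kinds of the vertices and satisfies the following conditions.
\begin{itemize}
\item[(i)] The map $g$ restricts to uniform quasi-isometries $X_v\to X_{gv}$. These induce
bijections of the sets of walls and carry each $P_e$ into, and uniformly coarsely onto,
the corresponding wall $P_{ge}$.
\item[(ii)] The image of each fiber of a Seifert block is at uniformly bounded Hausdorff
distance from a fiber.
\item[(iii)] On each wall which meets no Seifert block, $g$ is at bounded distance from an
affine isomorphism.
\end{itemize}
Fix such a $g$ and a number $L$. Constants may now depend on both. A \textit{partner} of
$x\in X_v$ is a point $x'\in X_{gv}$ within $L$ of $g(x)$. The estimates below hold for
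every $L$, and we enlarge $L$ by bounded amounts without comment.

Call the finitely many vertices on the path from the root to its preimage under $g$
\textit{displaced}. If $w$ is not displaced and has parent $v$, then $gw$ has parent $gv$,
and no descendant of $w$ is displaced.

\begin{lem} Let $v$ be hyperbolic. If $x'$ is a partner of $x\in X_v$, then $z_{ge}(x')$
is a partner of $z_e(x)$ for each wall $P_e$ of $X_v$. There is a homeomorphism $\gamma$
between the limit sets of $v$ and $gv$, with $\gamma(p_e)=p_{ge}$, such that if $x_n$
leaves every compact subset of $X_v$ and tends to $\xi$ in $\Cb_v$, then $x'_n$ tends to
$\gamma(\xi)$ in $\Cb_{gv}$. \end{lem}

\begin{proof} Choose an invariant family of uniformly separated horoballs in the convex
sets, one for each wall. Let $\nu$ push each horoball and its wall vertically onto the
bounding horosphere. This is a quasi-isometry from $X_v$ to the complement of the open
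horoballs in $C_v$. It changes each $z_e$ by $O(1)$, and it does not change the limit in
$\Cb_v$ of a sequence which leaves every compact subset of $X_v$.

Thus $g$ induces a uniform quasi-isometry between these complements which preserves
horospheres. Normalize the horospheres to be $h=1$, and extend over the horoballs by
$(z,h)\mapsto(g(z),h)$. This extension is uniformly coarsely Lipschitz, and so is the one
made from a quasi-inverse. Hence it is a uniform quasi-isometry $C_v\to C_{gv}$ of convex
subsets of $\mathbf{H}^3$. Let $\gamma$ be its boundary map. Up to $O(1)$, the point
$z_e(x)$ is where the geodesic from $\nu(x)$ to $p_e$ meets the horosphere at $p_e$. So the
first assertion follows from the stability of quasi-geodesics. \end{proof}

For a Seifert vertex $w$ put $E_w=1+\log(1+\dhat_w)$. Note that $E_w=O(\sqrt{c_w})$. If the
parent $v$ of $w$ is Seifert, let $F_w$ be the constant value of $E_v$ on the wall between
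them. Otherwise let $F_w=1$. By (i) and (ii), $g$ induces a uniform quasi-isometry
$\gamma:S_w\to S_{gw}$ which coarsely preserves boundary lines and special lines.

\begin{lem} Let $w$ be Seifert, and let $x'$ be a partner of $x\in X_w$. Then $E_w(x)$ and
$E_{gw}(x')$ have uniformly bounded ratios. With a sign depending only on $w$,
\[ \pm\ell(t_{gw}(x'))=\ell(t_w(x))+O(E_w(x)),\qquad
c_{gw}(x')=c_w(x)+O(E_w(x)+F_w). \]
\end{lem}

\begin{proof} We first show that
\begin{equation}\label{base}
t_{gw}(g x_w)=O(1)\quad\text{and}\quad\dhat_{gw}(gx_w)=O(1).
\end{equation}
If $w$ is displaced, then $d(gx_w,x_{gw})=O(1)$, because there are only finitely many such
$w$. Otherwise let $v$ be the parent and $P_e$ the parent wall. Either $v$ is displaced and
$d(gx_v,x_{gv})=O(1)$, or $gx_v$ and $x_{gv}$ lie in one wall different from $P_{ge}$. If
$v$ is hyperbolic, Lemma 6 gives $d(gx_w,x_{gw})=O(1)$ in both cases, since $z_{ge}$ is
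constant on other walls.

Suppose that $v$ is Seifert. Quasi-isometries of convex subsets of $\mathbf{H}^2$ coarsely
commute with projections to corresponding lines, and one boundary line has bounded
projection to another. So $y_{gv}(gx_w)$ is within $O(1)$ of $y_{gv}(x_{gw})$. On $P_{ge}$
the function $t_{gw}$ is a coarsely Lipschitz function of $y_{gv}$, and $\dhat_{gw}$
vanishes. This proves (\ref{base}).

Since special lines are uniformly separated, a uniformly coarsely Lipschitz function on
$S_w$ with oscillation $O(1)$ on each special line changes by $O(1+\dhat_w(y))$ between
$o_w$ and $y$. Apply this to $\dhat_{gw}\circ\gamma$, and then argue likewise with a
quasi-inverse of $\gamma$. With (\ref{base}) this shows that $1+\dhat_w(x)$ and
$1+\dhat_{gw}(x')$ have bounded ratios, which gives the first assertion.

Next apply it to $h(y)=t_{gw}(g(y,0))$, where points of $X_w$ are written in the
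coordinates $(y_w,t_w)$. Over a special line the points $(y,0)$ form a fiber of the
neighboring block. By (ii), $h$ has oscillation $O(1)$ there. Hence
\begin{equation}\label{shear}
h(y)=O(1+\dhat_w(y)).
\end{equation}
For each $y$ the map $t\mapsto t_{gw}(g(y,t))$ is a uniform quasi-isometry of \R. The maps
for nearby $y$ are at bounded distance, so all of them act in the same way on the ends of
\R. Thus $\ell(t_{gw}(g(y,t))-h(y))=\pm\ell(t)+O(1)$ with a fixed sign, and the second
assertion follows from (\ref{shear}).

Finally, we saw that $d(gx_w,x_{gw})=O(1)$ unless $w$ is not displaced and has a Seifert
parent $v$. In that case (\ref{shear}), applied to $v$, gives
$t_{gv}(gx_w)=O(1+\dhat_v(x_w))$. Since $t_{gv}$ is a coordinate on the parent line of
$S_{gw}$, the same bound holds for $d_{gw}(gx_w)$. So in all cases
$\log(1+d_{gw}(x'))=\log(1+d_w(x))+O(F_w)$. Also
$\log^2(1+\dhat_{gw}(x'))=\log^2(1+\dhat_w(x))+O(E_w(x))$. These give the last assertion.
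\end{proof}

To lighten the notation, we absorb this sign into $t_{gw}$ and $\sigma_{gw}$ whenever they
are evaluated at a partner.

\begin{lem} For each $\zeta\in B_v-X_v$ there is a point $\bar g(\zeta)\in B_{gv}-X_{gv}$
such that if $x_n\in X_v$ tends to $\zeta$, then any sequence of partners tends to
$\bar g(\zeta)$. For Seifert $v$ we have $\bar g(\xi,\sigma)=(\gamma(\xi),\sigma)$.
\end{lem}

\begin{proof} Let $v$ be Seifert. We may pass to subsequences. If $y_v(x_n)$ is bounded,
then $\zeta$ is a pole, and by Lemma 7 the partners tend to the corresponding pole. If
$y_v(x_n)$ tends to an ideal point $\xi$, then $y_{gv}(x'_n)\to\gamma(\xi)$ and
$c_v(x_n)\to\infty$. The errors in Lemma 7 are $O(\sqrt{c_v(x_n)})$ for fixed $v$, so the
two slopes have the same limit.

Let $v$ be hyperbolic. If $\zeta$ lies over a non-parabolic point, use Lemma 6. Otherwise
$\zeta\in\bd D_e$ for some $e$, and a sequence in $X_v$ tends to $\zeta$ exactly when its
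image under $z_e$ does. By Lemma 6, $z_{ge}(x'_n)$ is a partner of $z_e(x_n)$. So it tends
to a point of $\bd D_{ge}$ which depends only on $\zeta$, either by the Seifert case or by
(iii). \end{proof}

Sequences in the walls show that the maps $\bar g$ of adjacent blocks agree on $\bd D_e$.
So $\bar g$ is well defined on the union of the sets $B_v-X_v$.

It remains to treat sequences which run through infinitely many blocks. The difficulty is
that many points of $Z$ may lie over one end of $T$, and we must show that the errors of
Lemma 7 do not accumulate along a ray.

For $x\in X_u$ and $v$ equal to $u$ or an ancestor of $u$, let $x^v\in X_v$ be the image of
$x$ under the successive retractions. Let $v_0,\dots,v_j=u$ be a path in which each vertex
is the parent of the next, $v_0$ is Seifert, and $v_1,\dots,v_j$ are not displaced. Call an
index $k$ \textit{terminal} if $k=j$ or $v_{k+1}$ is hyperbolic. We consider indices only
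up to the first terminal one. Put
\[ a_k=\ell(t_{v_k}(x^{v_k})),\quad \sigma_k=\sigma_{v_k}(x^{v_k}),\quad
r_k=|\sigma_k|,\quad \mu_k=\max\{1,|a_k|\}. \]
Put $c_k=c_{v_k}(x^{v_k})$ if $k$ is terminal. Otherwise put $c_k=c_e$, where $P_e$ is the
wall between $v_k$ and $v_{k+1}$. Let $\theta_k=|a_k|/c_k$.

If $k$ is terminal, then $r_k=\theta_k$. If not, then $\rho_{v_{k+1}}$ preserves the slope
of $v_{k+1}$, so (\ref{weight}) and (\ref{wall}) give
\begin{equation}\label{rec}
r_k=\frac{|a_k|}{\max\{c_k,\ \mu_kr_{k+1}\}},\qquad c_{k+1}\geq\mu_k.
\end{equation}
Moreover $c_{k+1}\geq\mu_k+1$ if $k+1$ is not terminal. In particular
\begin{equation}\label{min}
r_k\leq\min\{\theta_k,\,1/r_{k+1}\},\quad\text{with equality if }|a_k|\geq1.
\end{equation}

Let $x'$ be a partner of $x$. A prime will denote the quantity formed in the same way from
$x'$ and the path $gv_0,\dots,gv_j$. Put $\eta_k=|a_k-a'_k|+|c_k-c'_k|$. We claim that
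\begin{equation}\label{err}
\eta_0=O(\sqrt{c_0}+F_{v_0}),\qquad
\eta_k=O(\sqrt{c_k}+\sqrt{c_{k-1}})\quad(k\geq1),
\end{equation}
and that the same holds with $c'$ in place of $c$ on the right.

For $k<j$ the points $x^{v_{k+1}}$ and $(x')^{gv_{k+1}}$ either are partners or lie in
corresponding walls other than the parent walls. If $v_{k+1}$ is hyperbolic, Lemma 6 then
shows that $x^{v_k}$ and $(x')^{gv_k}$ are partners. So Lemma 7 applies directly at a
terminal index. If $v_{k+1}$ is Seifert, the images of the two points under
$\pi_{v_{k+1}}$ and $\pi_{gv_{k+1}}$ correspond under $\gamma$ up to $O(1)$. On the wall
$t_{gv_k}$ is a coarsely Lipschitz function of $y_{gv_{k+1}}$, so its values at
$(x')^{gv_k}$ and at $g(x^{v_k})$ differ by $O(1)$. Lemma 7 therefore estimates $a_k-a'_k$.
It also estimates $c_k-c'_k$, since $c_e$ is the minimum of $c_{v_k}$ on $P_e$. In all cases
$\eta_k=O(E_{v_k}(x^{v_k})+F_{v_k})$. Now $E_{v_k}(x^{v_k})$ is both $O(\sqrt{c_k})$ and
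$O(\sqrt{c'_k})$, and it equals $F_{v_{k+1}}$ when $k$ is not terminal. This proves
(\ref{err}).

Give $[-\infty,\infty]$ the metric induced by $\phi(\sigma)=\sigma/(1+|\sigma|)$.

\begin{lem} For each $\epsilon>0$ there is a $\delta>0$, independent of the path and of the
points, such that $c_0\geq1/\delta$ and $\eta_0\leq\delta c_0$ imply
$|\phi(\sigma_0)-\phi(\sigma'_0)|\leq2\epsilon$. \end{lem}

\begin{proof} Assume $\epsilon<1$. Let $q$ range over $[\epsilon,1/\epsilon]$, and put
$Q=(1+\epsilon)q$. Choose $\delta_1\leq1/2$ so small that $\eta_i\leq\delta_1c_i$ yields
the implications
\[ \theta_i>Q\ \Rightarrow\ \theta'_i>q,\qquad
\theta_i<1/Q\ \Rightarrow\ \theta'_i<1/q. \]
By (\ref{err}) we can choose $R\geq4/\epsilon$ so large that $\eta_i\leq\delta_1c_i$
whenever $i\geq1$, $c_i\geq\epsilon R$, and $c_i\geq\epsilon c_{i-1}/2$. We prove by
downward induction on $k$ that
\[ c_k\geq R,\quad \eta_k\leq\delta_1c_k,\quad r_k>Q\quad\Longrightarrow\quad r'_k>q. \]

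We have $\theta_k\geq r_k>Q$, so $\theta'_k>q$. This settles the terminal case. Otherwise
$|a_k|$ and $|a'_k|$ are at least 1, so equality holds in (\ref{min}) for both points. Thus
$r_{k+1}<1/Q$, and we must show that $r'_{k+1}<1/q$. Since
$c_{k+1}\geq|a_k|>Qc_k\geq\epsilon c_k$, we have $\eta_{k+1}\leq\delta_1c_{k+1}$. If
$\theta_{k+1}<1/Q$, then $r'_{k+1}\leq\theta'_{k+1}<1/q$, as desired.

Suppose instead that $\theta_{k+1}\geq1/Q>r_{k+1}$. Then $k+1$ is not terminal, and
\[ c_{k+2}\geq|a_{k+1}|\geq c_{k+1}/Q>c_k\geq R. \]
As $Q\leq2/\epsilon$, this also gives $\eta_{k+2}\leq\delta_1c_{k+2}$. By (\ref{min}),
$r_{k+2}=1/r_{k+1}>Q$. By induction $r'_{k+2}>q$, and so
$r'_{k+1}\leq1/r'_{k+2}<1/q$. This completes the induction.

Taking $k=0$ and letting $q$ vary, we get $\phi(r'_0)\geq\phi(r_0)-2\epsilon$ for small
$\delta$. The formulas (\ref{rec}) and (\ref{err}) are symmetric in the primed and unprimed
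quantities, so the reverse inequality holds too. If $\sigma_0$ and $\sigma'_0$ have opposite
signs, then $|a_0|$ and $|a'_0|$ are at most $\eta_0$, and both slopes are $O(\delta)$.
\end{proof}

\begin{lem} For each $\zeta\in Z$ there is a point $\bar g(\zeta)\in Z$ such that if
$x_n\to\zeta$, then any sequence of partners tends to $\bar g(\zeta)$. \end{lem}

\begin{proof} Let $x_n\to\zeta$. By compactness we may assume that $x'_n$ tends to some
$\zeta'$, and we must show that $\zeta'$ lies in $Z$ and depends only on $\zeta$. After
passing to a subsequence, one of the following holds.
\begin{itemize}
\item[(a)] All the $x_n$ lie in one block $X_v$.
\item[(b)] The $x_n$ lie beyond distinct walls $P_{e_n}$ of one block $X_v$.
\item[(c)] The blocks containing the $x_n$ converge to an end of $T$.
\end{itemize}
In each case $x'_n$ leaves every compact set, so $\zeta'\in Z$.

In case (a), $\zeta'=\bar g(\zeta)$ by Lemma 8. In case (b), for each $A_m$ containing $B_v$
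the projection of $x_n$ to $A_m$ is eventually $x_n^v$. So $\zeta=\lim x_n^v\in B_v$, and
likewise $\zeta'=\lim(x'_n)^{gv}$. The two points lie in $P_{e_n}$ and $P_{ge_n}$. If $v$ is
hyperbolic, then all sequences with $n$th term in $P_{ge_n}$ have the same limit in $B_{gv}$,
so $\zeta'=\bar g(\zeta)$ by Lemma 8. If $v$ is Seifert, take $v_0=v$. The lines
$\lambda_{e_n}$ leave every compact subset of $S_v$. Hence their diameters in $\Sb_v$ tend to
zero, $c_0\to\infty$, and $\eta_0/c_0\to0$ by (\ref{err}). By Lemma 9 the two slopes have the
same limit, so again $\zeta'=\bar g(\zeta)$.

In case (c), the projection of $\zeta$ to $A_m$ lies in the disk by which the ray to the end
leaves $A_m$. By (\ref{far}), $\zeta$ lies in no $B_v$ and determines the end. So suppose that
$x_n$ and $\tilde x_n$ both tend to $\zeta$, and that their partners tend to $\zeta'$ and
$\tilde\zeta'$. Let $v_0,v_1,\dots$ be a tail of the ray containing no displaced vertex. It
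suffices to show that $\zeta'$ and $\tilde\zeta'$ have the same projection to $B_{gv_k}$ for
infinitely many $k$. This is so whenever $v_{k+1}$ is hyperbolic, because $\rho_{gv_{k+1}}$
collapses the next disk to a point. We may therefore assume that every $v_k$ is Seifert.

For fixed $k$ and large $n$, the numbers $a_k$, $c_k$, $a'_k$, $c'_k$ depend only on the ray,
since the maps $\pi_w$ collapse boundary lines to points. Let $s_k$ and $\tilde s_k$ be the
limits of $r'_k$ along the two sequences. Both satisfy the primed recursion (\ref{rec}). The
projection of $\zeta'$ to $B_{gv_k}$ is determined by $s_{k+1}$, and similarly for
$\tilde\zeta'$. So we may assume, for a contradiction, that $s_k\neq\tilde s_k$ for all large
$k$.

For such $k$ the maximum in (\ref{rec}) cannot be $c'_k$ for both sequences. Hence
$\mu'_k\theta'_{k+1}>c'_k$. As $c'_{k+1}\geq\mu'_k$, it follows that $|a'_{k+1}|>c'_k$, and so
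$c'_{k+2}>c'_k+1$. Thus $c'_k\to\infty$, and equality holds in (\ref{min}) for all large $k$.
It can be written
\[ \phi(s_k)=\min\{\phi(\theta'_k),\ 1-\phi(s_{k+1})\}, \]
and likewise for $\tilde s_k$. So the positive numbers $|\phi(s_k)-\phi(\tilde s_k)|$ are
eventually non-decreasing.

On the other hand $c'_k\geq c'_{k-1}$ for infinitely many $k$, and for these
$\eta_k=O(\sqrt{c'_k})$ by (\ref{err}). Along these indices $c_k\to\infty$ and
$\eta_k/c_k\to0$. The unprimed $r_k$ has the same limit for $x_n$ as for $\tilde x_n$, since
both tend to $\zeta$. Lemma 9, applied to paths starting at $v_k$, now shows that
$|\phi(s_k)-\phi(\tilde s_k)|\to0$ along these indices. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 2] By Lemmas 4 and 5 it remains to check (1)--(3) for the ball
of section 4.

The identity is admissible, and each point is its own partner. So by Lemma 10, (1) holds if
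$x_n$ and $x'_n$ lie in a common block at bounded distance. Any two points at bounded distance
are joined by a chain of boundedly many such pairs, with intermediate points in the walls which
separate them. Thus (1) holds. By (1) and Lemma 10, every map at bounded distance from an
admissible map extends.

Let $g$ cover a homeomorphism $M_1\to M_2$ of finite covers of $M$. After an isotopy, which
moves $g$ a bounded distance, this homeomorphism preserves the cutting surfaces. Then (i) holds
by compactness. Condition (ii) holds because the fiber generates the unique maximal cyclic
normal subgroup of the group of a Seifert piece. Condition (iii) holds because a homeomorphism
of tori is homotopic to an affine one. This proves (2).

Let $M$ be closed and let $g$ be a quasi-isometry. If $M$ is hyperbolic, then $g$ is
admissible. If $M$ is Seifert fibered, then $X$ is quasi-isometric to $\mathbf{H}^2\times\R$ by
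$(y_v,t_v)$, and quasi-isometries of this space coarsely preserve the \R-fibers \cite{KKL}. So
again $g$ is admissible. Otherwise the theorem of Kapovich and Leeb \cite{KL} says that $g$
carries blocks and walls uniformly close to blocks of the same kind and to walls, and induces
an automorphism of $T$. So (i) holds after a bounded change. For a suitable uniform $R$, each
fiber of a Seifert block is uniformly Hausdorff close to the intersection of the
$R$-neighborhoods of two of its walls, and each such non-empty intersection is close to a
fiber. This gives (ii). By Schwartz \cite{Sch}, a quasi-isometry between hyperbolic blocks of
finite covolume is at bounded distance from an isometry of $\mathbf{H}^3$. This gives (iii), and
proves (3). \end{proof}

\section{Some consequences and limitations}

\begin{cor} Let $M$ be a closed aspherical 3-manifold. Its universal covering space has a
manifold compactification to which every quasi-isometry extends if and only if $M$ is neither
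a Euclidean nor a Nil manifold. \end{cor}

\begin{proof} One direction is Theorem 2. For the other, identify $X$ with $\R^3$ or Nil. Give
it the Euclidean or the Carnot--Carath\'eodory metric, which is quasi-isometric to the lifted
one and is scaled by dilations. Let $|\cdot|$ be a homogeneous norm with smooth spheres. Any
manifold compactification $W$ of $X$ is a ball. The spheres $|x|=4^n$ separate a fixed open set
from $\bd W$, so their diameters in $W$ are bounded below. For $n$ in some infinite set we can
therefore choose points $p_n$ and $q_n$ on them which tend to different points of $\bd W$.

Any point of the unit sphere can be moved to any other by a diffeomorphism supported in
$1/2<|x|<2$, taken to be a contact diffeomorphism in the case of Nil. By compactness this can be
done with uniform bi-Lipschitz constants. Rescale these maps, and use them to move $p_n$ to
$q_n$ for every second $n$ in our set, leaving the other shells fixed. The result is a
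bi-Lipschitz homeomorphism of $X$ under which the convergent sequence $p_n$ has a divergent
image. \end{proof}

Commensurations need no exclusion. The following is a three-dimensional counterpart of
Nielsen's action of the automorphism group of a surface group on the circle at infinity.

\begin{cor} For every closed aspherical 3-manifold $M$, the action of $\pi_1(M)$ on the sphere
$Z$ extends to an action of its abstract commensurator. In particular $Aut(\pi_1(M))$ acts on
$Z$, with the inner automorphisms acting as the covering translations. \end{cor}

\begin{proof} An isomorphism between the groups of two closed, orientable, aspherical
3-manifolds is induced by a homeomorphism \cite[Section 2.1]{AFW}. So each commensuration,
restricted to a subgroup of finite index, is realized by a map as in Theorem 2(2). Two such maps
which realize the same commensuration are at bounded distance, so they agree on $Z$ by Theorem
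2(1). \end{proof}

Finally, Theorem 1 cannot be strengthened by asking, as in Theorem 2(2), that the lifts of all
homeomorphisms of $M$ extend. Let $M=F\times S^1$ with $F$ closed, orientable, and of positive
genus, and let $H=\pi_1(S^1)$. Choose $f:F\to S^1$ and $\beta\in\pi_1(F)$ with $f_*(\beta)=1$.
The homeomorphism $(x,\theta)\mapsto(x,\theta+f(x))$ has a lift $\alpha$ to the universal
covering space for which $[\alpha,\beta]$ generates $H$. By Lemma 1 the homeomorphisms of \Mt\
induced by $\alpha$ and $\beta$ do not both extend to any manifold compactification.

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, \textit{Tameness of hyperbolic 3-manifolds}, arXiv:math/0405568.

\bibitem{An} F. D. Ancel, \textit{An alternative proof of M. Brown's theorem on inverse
sequences of near homeomorphisms}, Geometric Topology and Shape Theory, Lecture Notes in Math.
1283, Springer, 1987.

\bibitem{AFW} M. Aschenbrenner, S. Friedl, and H. Wilton, \textit{3-Manifold Groups}, European
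Math. Soc., 2015.

\bibitem{BG} J. Barge and \'E. Ghys, \textit{Surfaces et cohomologie born\'ee}, Invent. Math. 92
(1988).

\bibitem{Be} M. Bestvina, \textit{Local homology properties of boundaries of groups}, Michigan
Math. J. 43 (1996).

\bibitem{BM} M. Bestvina and G. Mess, \textit{The boundary of negatively curved groups}, J. Amer.
Math. Soc. 4 (1991).

\bibitem{Bo} F. Bonahon, \textit{Geometric structures on 3-manifolds}, Handbook of Geometric
Topology, North-Holland, 2002.

\bibitem{Br} M. Brown, \textit{Some applications of an approximation theorem for inverse limits},
Proc. Amer. Math. Soc. 11 (1960).

\bibitem{CG} D. Calegari and D. Gabai, \textit{Shrinkwrapping and the taming of hyperbolic
3-manifolds}, J. Amer. Math. Soc. 19 (2006).

\bibitem{Ca} R. D. Canary, \textit{Marden's Tameness Conjecture: history and applications},
arXiv:1008.0118.

\bibitem{CJ} A. Casson and D. Jungreis, \textit{Convergence groups and Seifert fibered
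3-manifolds}, Invent. Math. 118 (1994).

\bibitem{CK} C. Croke and B. Kleiner, \textit{Spaces with nonpositive curvature and their ideal
boundaries}, Topology 39 (2000).

\bibitem{DMS} M. G. Durham, Y. Minsky, and A. Sisto, \textit{Asymptotically CAT(0) spaces,
$\mathcal{Z}$-structures, and the Farrell--Jones Conjecture}, arXiv:2504.17048.

\bibitem{Ep} D. B. A. Epstein, \textit{Projective planes in 3-manifolds}, Proc. London Math. Soc.
11 (1961).

\bibitem{EFW} A. Eskin, D. Fisher, and K. Whyte, \textit{Coarse differentiation of
quasi-isometries II: Rigidity for Sol and lamplighter groups}, Ann. of Math. 177 (2013).

\bibitem{FH} F. T. Farrell and W.-C. Hsiang, \textit{On Novikov's conjecture for non-positively
curved manifolds, I}, Ann. of Math. 113 (1981).

\bibitem{FL} F. T. Farrell and J.-F. Lafont, \textit{EZ-structures and topological applications},
Comment. Math. Helv. 80 (2005).

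\bibitem{Ga} D. Gabai, \textit{Convergence groups are Fuchsian groups}, Ann. of Math. 136 (1992).

\bibitem{Gi} R. Gitik, \textit{A proof of Simon's conjecture}, arXiv:1811.02436.

\bibitem{GHP} C. R. Guilbault, B. B. Healy, and B. Pietsch, \textit{Group boundaries for
semidirect products with $\mathbf{Z}$}, arXiv:2109.12208.

\bibitem{HRSS} M. Hagen, J. Russell, A. Sisto, and D. Spriano, \textit{Equivariant hierarchically
hyperbolic structures for 3-manifold groups via quasimorphisms}, arXiv:2206.12244.

\bibitem{HW} W. Heil and W. Whitten, \textit{The Seifert fiber space conjecture and torus theorem
for nonorientable 3-manifolds}, Canad. Math. Bull. 37 (1994).

\bibitem{He} J. Hempel, \textit{3-Manifolds}, Ann. of Math. Studies 86, Princeton, 1976.

\bibitem{JS} W. Jaco and P. Shalen, \textit{Seifert fibered spaces in 3-manifolds}, Mem. Amer.
Math. Soc. 220 (1979).

\bibitem{KKL} M. Kapovich, B. Kleiner, and B. Leeb, \textit{Quasi-isometries and the de Rham
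decomposition}, Topology 37 (1998).

\bibitem{KL} M. Kapovich and B. Leeb, \textit{Quasi-isometries preserve the geometric
decomposition of Haken manifolds}, Invent. Math. 128 (1997).

\bibitem{Le} B. Leeb, \textit{3-manifolds with(out) metrics of nonpositive curvature}, Invent.
Math. 122 (1995).

\bibitem{Mo} J. W. Morgan, \textit{On Thurston's uniformization theorem for three-dimensional
manifolds}, The Smith Conjecture, Academic Press, 1984.

\bibitem{My} R. Myers, \textit{Compactifying sufficiently regular covering spaces of compact
3-manifolds}, arXiv:math/9706218.

\bibitem{NQ} H. T. Nguyen and Y. Qing, \textit{Quasi-redirecting boundaries of non-positively
curved groups}, arXiv:2503.22994.

\bibitem{Sch} R. E. Schwartz, \textit{The quasi-isometry classification of rank one lattices},
Publ. Math. IH\'ES 82 (1995).

\bibitem{Sc normal} G. P. Scott, \textit{Normal subgroups in 3-manifold groups}, J. London Math.
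Soc. 13 (1976).

\bibitem{Sc geom} G. P. Scott, \textit{The geometries of 3-manifolds}, Bull. London Math. Soc. 15
(1983).

\bibitem{Si} J. Simon, \textit{Compactification of covering spaces of compact 3-manifolds},
Michigan Math. J. 23 (1976).

\bibitem{Tu} T. W. Tucker, \textit{Non-compact 3-manifolds and the missing-boundary problem},
Topology 13 (1974).

\end{thebibliography}

\end{document}
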